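\documentclass[11pt,oneside,leqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,esint,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pt}{\partial_t}
\newcommand{\pz}{\partial_z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dz}{{\Delta z}}
\newcommand{\lloc}{L^1_{\mathrm{loc}}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[Strong convergence in the zero-filter limit]
{A nonlocal Lagrangian traffic flow model: sharp conditions
for strong convergence in the zero-filter limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


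\begin{abstract}
We study the traffic model of Coclite, Karlsen, and Risebro, in which the
speed of a car depends on a weighted average of the spacings ahead of it.
These authors proved that the averaged spacing converges to the entropy
solution of the LWR model as the filter size vanishes. They obtained strong
convergence of the spacing itself for $BV$ data and the exponential filter,
and conjectured it for continuous filters. We determine exactly which filters
$\Phi$ give strong convergence. For any non-affine monotone $C^1$ flux, it
holds for all bounded data if and only if
$\liminf_{|\xi|\to\infty}|\xi\widehat\Phi(\xi)|>0$. If the flux is moreover
$C^2$ with non-vanishing derivative, it holds for all $BV$ data if and only if
$\widehat\Phi$ has no real zero, that is, $\Phi$ is not a step function on a
uniform grid. In particular, we prove the conjecture for these fluxes and for
all concave ones, show that it does not extend to bounded data, and prove that
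the box filter produces persistent oscillations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the model of Lighthill, Whitham, and Richards (LWR) \cite{LW,Richards}, the
density $u$ of cars on a road obeys the conservation law
\begin{equation}\label{eq:LWR}
  \pt u+\partial_x\bigl(uV(u)\bigr)=0,
\end{equation}
with a non-increasing speed function $V$. Nonlocal versions let the drivers
respond to a stretch of road in front of them. The most studied one is
\begin{equation}\label{eq:eulerian}
  \pt u+\partial_x\bigl(uV(\ol u)\bigr)=0,\qquad
  \ol u(x)=\int_0^\infty\Phi(\zeta)\,u(x+\alpha\zeta)\,d\zeta,
\end{equation}
see \cite{BG}. Here the filter $\Phi$ is a non-increasing probability density
and $\alpha>0$ is the filter size. The zero-filter problem asks whether the
entropy solution of \eqref{eq:LWR} is recovered as $\alpha\to0$.

For \eqref{eq:eulerian} and the exponential filter, this problem was solved in
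\cite{BS,CCDKP}. Strong convergence of the \emph{filtered} density $\ol u$ was
proved for convex filters and $BV$ data in \cite{CCMS}. For bounded integrable
data it was proved in \cite{CDH}, for strictly monotone filters and, when $V$
is affine, for the box filter. Keimer and Pflug \cite{KP} have established weak
convergence for general monotone filters. Less is known about strong
convergence of the density itself. For the exponential filter it follows from
the identity $u=\ol u-\alpha\partial_x\ol u$, see \cite{CCDKP,CDH}. De Nitti
and Huang \cite{DH} extended it to a class of convex filters by a Fourier
analysis of the Volterra equation that replaces this identity.

Coclite, Karlsen, and Risebro \cite{CKR} proposed a different model, in which
the spacing $y=1/u$ is averaged with respect to the car label $z$:
\begin{equation}\label{eq:model}
  \pt y_\alpha=\pz W(w_\alpha),\qquad w_\alpha=\ol{y_\alpha},\qquad
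  y_\alpha(\cdot,0)=y_0,
\end{equation}
where $W(y)=V(1/y)$ is non-decreasing and $C^1$. The formal limit is the
Lagrangian form of \eqref{eq:LWR},
\begin{equation}\label{eq:local}
  \pt w=\pz W(w),\qquad w(\cdot,0)=y_0.
\end{equation}
The filtered spacing $w_\alpha$ solves a closed monotone equation, of a type
also studied in \cite{DHL,CKR2}. For $y_0\in BV$ and filters with a finite
first moment, it converges to the entropy solution $w$ of \eqref{eq:local} at
the rate $\sqrt\alpha$ \cite[Theorems 5.5 and 5.6]{CKR}. For the physical
variable $y_\alpha$, the same conclusion is reached only when
$\Phi(\zeta)=e^{-\zeta}$ \cite[Corollary 5.7]{CKR}. The computations in
\cite[Section 6.3]{CKR} indicate strong convergence for several other filters
and persistent oscillations for the box filter. They led to the conjecture
that $y_\alpha$ converges strongly whenever $\Phi$ is continuous.

We show that the answer is decided by two conditions on the Fourier transform
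of $\Phi$. The first is the hypothesis of Wiener's Tauberian theorem,
\begin{equation}\label{eq:wiener}
  \widehat\Phi(\xi)\ne0\quad\text{for all }\xi\in\R.
\end{equation}
It fails exactly for the \emph{lattice filters}, by which we mean those that
are constant on every interval $[kh,(k+1)h)$, for some $h>0$. The second,
stronger condition is of Cram\'er type:
\begin{equation}\label{eq:cramer}
  \liminf_{|\xi|\to\infty}\bigl|\xi\,\widehat\Phi(\xi)\bigr|>0.
\end{equation}
It holds as soon as $\Phi'<0$ on a set of positive measure, whether or not
$\Phi$ has jumps.

Under \eqref{eq:cramer}, we prove that $y_\alpha\to w$ in
$C([0,T];\lloc(\R))$ for all bounded data and all non-decreasing $W\in C^1$.
For $BV$ data, \eqref{eq:wiener} is enough, provided that for some $K\ge0$
\begin{equation}\label{eq:onesided}
  e^{-Ks}W'(s)\text{ is non-increasing}\qquad\text{or}\qquad
  e^{Ks}W'(s)\text{ is non-decreasing}.
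\end{equation}
This covers all $V\in C^2$ with $V'<0$. It also covers all concave $W$, which
correspond to concave fluxes $uV(u)$. Neither result requires a moment of
$\Phi$.

Both conditions on the filter are necessary. If $W$ is not affine and
\eqref{eq:cramer} fails, there are bounded data for which $y_\alpha$ does not
converge strongly, and this happens for some continuous filters. If
\eqref{eq:wiener} fails, $W\in C^2$ and $W'>0$, then \emph{every} initial jump
that is not an admissible shock generates oscillations whose amplitude does
not tend to zero. The resulting classification is Theorem~\ref{thm:main}. We
know of no earlier necessary and sufficient condition of this kind for
\eqref{eq:model} or \eqref{eq:eulerian}. One case of the conjecture is not
settled here: that of a continuous filter violating \eqref{eq:cramer}, hence
of Cantor type, combined with a flux violating \eqref{eq:onesided}.

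The sufficiency of \eqref{eq:cramer} is the easy part. It combines the $L^1$
theory of \cite{CKR} with the idea of inverting the filter in Fourier space,
which is due to \cite{DH} in the Eulerian setting. Without \eqref{eq:cramer}
this inversion is unstable, and one has to use the dynamics. Our starting
point is that the spacing $y_\alpha$ and the speed $W(w_\alpha)$ solve
\emph{the same linear equation}. For the spacing, a discrete form of this
equation gives the maximum principle in \cite[Lemma 3.1]{CKR}. A Bernstein-type
estimate and a renewal bound show that $BV$ data create no oscillations on
scales smaller than $\alpha$. Comparing the two solutions shows that the
initial spacing in an $O(\alpha)$ neighbourhood of the centre of a rarefaction
wave has an effect of order one inside the wave. This use of the linearised
equation is in the spirit of Evans' adjoint method \cite{Evans}.

Section~\ref{sec:linear} introduces the linear equation.
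Sections~\ref{sec:bounded} and~\ref{sec:BV} prove convergence for bounded data
and for $BV$ data. Section~\ref{sec:osc} proves the converse results, and
Section~\ref{sec:examples} contains the classification and some examples.

\section{The nonlocal PDE and an associated linear equation}\label{sec:linear}

We begin with the standing assumptions and some properties of the filter.
Throughout, $\Phi:[0,\infty)\to[0,\infty)$ is non-increasing and
right-continuous, with $\int_0^\infty\Phi=1$. We fix $1\le m<M$ and assume that
\begin{equation*}
  y_0:\R\to[m,M]\text{ is Borel measurable},\qquad
  W\in C^1([m,M]),\qquad W'\ge0.
\end{equation*}
All hypotheses on $W$ refer to $[m,M]$. Outside this interval we extend $W$
affinely, as a $C^1$ function. The time $T>0$ is arbitrary, and
\begin{equation*}
  \kappa=\Phi(0),\qquad A=\max W',\qquad D=M-m.
\end{equation*}
Equations \eqref{eq:model} and \eqref{eq:local} are invariant under the
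reflection
\begin{equation}\label{eq:reflection}
  y\mapsto m+M-y,\qquad W(s)\mapsto-W(m+M-s).
\end{equation}

Let $\mu=-d\Phi$ be the measure on $(0,\infty)$ with
$\mu((\zeta,\infty))=\Phi(\zeta)$. It has mass $\kappa$, and
$\int\zeta\,d\mu=1$. For a bounded Borel function $f$, set
\begin{equation*}
  Lf(z)=\frac1\alpha\int\bigl[f(z+\alpha\zeta)-f(z)\bigr]\,d\mu(\zeta).
\end{equation*}
By Fubini's theorem,
\begin{equation}\label{eq:average}
  \ol f(z)=\frac1\alpha\int\!\!\int_z^{z+\alpha\zeta}f(s)\,ds\,d\mu(\zeta).
\end{equation}
Hence $\ol f$ is Lipschitz and $\pz\ol f=Lf$ almost everywhere. If $f$ is
Lipschitz, then also $Lf=\ol{f'}$. With the convention
$\widehat f(\xi)=\int e^{i\xi z}f(z)\,dz$, we have
\begin{equation}\label{eq:symbol}
  i\xi\,\widehat\Phi(\xi)=\int\bigl(e^{i\xi\zeta}-1\bigr)\,d\mu(\zeta).
\end{equation}

The first lemma expresses our two conditions in terms of $\mu$.

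\begin{lemma}\label{lem:filters}
\textup{(i)} Condition \eqref{eq:wiener} fails if and only if $\mu$ is
concentrated on $h\N$ for some $h>0$, that is, $\Phi$ is a lattice filter.

\textup{(ii)} Condition \eqref{eq:cramer} fails if and only if there are
$\xi_k\to\infty$ such that
\begin{equation}\label{eq:resonance}
  \int\bigl|e^{i\xi_k\zeta}-1\bigr|\,d\mu(\zeta)\to0.
\end{equation}
In particular, \eqref{eq:cramer} implies \eqref{eq:wiener}.

\textup{(iii)} Condition \eqref{eq:cramer} holds if $\Phi'<0$ on a set of
positive measure.
\end{lemma}

\begin{proof}
Since $|e^{is}-1|^2=-2\operatorname{Re}(e^{is}-1)$, formula \eqref{eq:symbol}
and the Cauchy--Schwarz inequality give
\begin{equation*}
  |\xi\widehat\Phi(\xi)|\le\int|e^{i\xi\zeta}-1|\,d\mu
  \le\bigl(2\kappa|\xi\widehat\Phi(\xi)|\bigr)^{1/2}.
\end{equation*}
As $\widehat\Phi(0)=1$, this proves the equivalences in (i) and (ii). A lattice
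filter satisfies \eqref{eq:resonance} with $\xi_k=2\pi k/h$. In case (iii), the
singular part $\mu_s$ of $\mu$ has mass $\norm{\mu_s}<\kappa$. By
\eqref{eq:symbol} and the Riemann--Lebesgue lemma, the lower limit in
\eqref{eq:cramer} is at least $\kappa-\norm{\mu_s}$.
\end{proof}

Given a continuous function $a:\R\times[0,T]\to[0,A]$, consider the equation
\begin{equation}\label{eq:linear}
  \pt v=a\,Lv.
\end{equation}
The operator $L$ is bounded in the supremum norm. For each bounded Borel
function $f$, Picard iteration therefore gives a bounded solution
$v(\cdot,t)=P_tf$ with initial value $f$, defined at \emph{every} point $z$.
The equation has the following comparison principle.

\begin{lemma}\label{lem:comparison}
Let $S$ be $\R$, a half-line $[z_0,\infty)$, or, if $\mu$ is concentrated on
$h\N$, a set $z_0+\alpha h\Z$. Let $v$ be a bounded Borel function on
$S\times[t_0,T]$ that is Lipschitz in $t$. Suppose that for every $z\in S$ we
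have $v(z,t_0)\le0$ and $\pt v\le aLv$ for almost every $t$. Then $v\le0$. For
$S=\R$, the same holds with ``almost every $z$'' in the hypothesis and the
conclusion.
\end{lemma}

\begin{proof}
If $z\in S$, then $z+\alpha\zeta\in S$ for $\mu$-almost every $\zeta$. Let
$N(t)$ be the supremum of $v^+$ over $S\times[t_0,t]$. Then
$\pt v^+\le A\kappa N(t)/\alpha$, and $N=0$ by Gronwall's inequality. For the
last assertion, use the essential supremum and Fubini's theorem.
\end{proof}

Thus $P_t$ is linear, and it preserves order, constants, and equality almost
everywhere. Moreover,
\begin{equation}\label{eq:residual}
  |\pt v-aLv|\le\eps\quad\Longrightarrow\quad
  |v(\cdot,t)-P_tv(\cdot,0)|\le\eps t.
\end{equation}
If $f$ is bounded and Lipschitz, then $|Lf|\le\operatorname{Lip}(f)$, and so
\begin{equation}\label{eq:speed}
  |P_tf-f|\le At\operatorname{Lip}(f).
\end{equation}
Finally, let $E(s)=(M-s)(s-m)$, so that $0\le E\le D^2/4$ on $[m,M]$. For any
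solution $v$ of \eqref{eq:linear}, expanding the square and using the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:energy}
  (\pt-aL)E(v)=\frac a\alpha\int\bigl[v(z+\alpha\zeta,t)-v(z,t)\bigr]^2d\mu(\zeta)
  \ge\frac\alpha\kappa\,a\,(Lv)^2.
\end{equation}

The operator $P_t$ need not be an $L^1$ contraction. As a substitute we have
the next estimate, which is based on the classical bound for renewal measures
\cite[Chapter XI]{Feller}.

\begin{lemma}\label{lem:renewal}
There is a constant $C_\Phi$, depending only on $\Phi$, such that for every
interval $I$ and every bounded integrable Borel function $f$,
\begin{equation*}
  \int_I|P_tf|\,dz\le C_\Phi\Bigl(1+\frac{|I|}\alpha\Bigr)\norm{f}_{L^1(\R)}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $p=\mu/\kappa$ and $U=\sum_{n\ge0}p^{*n}$. For $s\ge0$,
\begin{equation*}
  \int_{[0,s]}\Phi(s-\zeta)\,dU(\zeta)
  =\kappa\sum_{n\ge0}\Bigl(p^{*n}([0,s])-p^{*(n+1)}([0,s])\Bigr)\le\kappa.
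\end{equation*}
Choose $\zeta_0>0$ with $\Phi(\zeta_0)>0$. Then $U$ gives mass at most
$\kappa/\Phi(\zeta_0)$ to each interval of length $\zeta_0$, and hence mass at
most $C_\Phi(1+l)$ to each interval of length $l$. Define
\begin{equation*}
  F(z)=\min\Bigl\{\sup|f|,\ \int|f(z+\alpha\zeta)|\,dU(\zeta)\Bigr\}.
\end{equation*}
Since $U=\delta_0+p*U$, we have $|f|\le F$ and $LF\le0$.
Lemma~\ref{lem:comparison} gives $|P_tf|\le F$. Integrate over $I$ and apply
Fubini's theorem.
\end{proof}

We now connect \eqref{eq:linear} with the traffic model. For $BV$ data and
filters with a first moment, well-posedness is
\cite[Proposition 3.2]{CKR}.

\begin{proposition}\label{prop:representation}
For each $\alpha>0$, problem \eqref{eq:model} has a unique bounded weak
solution. The function $w_\alpha$ is Lipschitz on $\R\times[0,T]$ and solves
\begin{equation}\label{eq:filtered}
  \pt w_\alpha=LW(w_\alpha),\qquad w_\alpha(\cdot,0)=\ol{y_0}.
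\end{equation}
With $a=W'(w_\alpha)$, we have
\begin{equation}\label{eq:two}
  y_\alpha(\cdot,t)=P_ty_0,\qquad W(w_\alpha(\cdot,t))=P_tW(\ol{y_0}).
\end{equation}
In particular, $m\le y_\alpha,w_\alpha\le M$.

Keep $\alpha$ fixed, and let $(y^k,w^k)$ correspond to data $y_0^k$ and fluxes
$W_k$ that satisfy the standing assumptions, with $W_k\to W$ in $C^1([m,M])$.
If $\ol{y_0^k}\to\ol{y_0}$ uniformly, then
\begin{equation}\label{eq:stability}
  w^k\to w_\alpha\quad\text{and}\quad y^k-P_ty_0^k\to0
  \quad\text{uniformly on }\R\times[0,T].
\end{equation}
If $\|y_0^k-y_0\|_{L^1(\R)}\to0$, then \eqref{eq:stability} holds and
$y^k\to y_\alpha$ in $C([0,T];\lloc(\R))$.
\end{proposition}

\begin{proof}
The map $f\mapsto LW(f)$ is globally Lipschitz on the space of bounded
continuous functions and commutes with translations. Hence \eqref{eq:filtered}
has a unique solution $w_\alpha$, which is Lipschitz by Gronwall's inequality.
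Set $y_\alpha=y_0+\int_0^t\pz W(w_\alpha)\,ds$. Then
$\ol{y_\alpha}=\ol{y_0}+\int_0^tLW(w_\alpha)\,ds=w_\alpha$, so $y_\alpha$
solves \eqref{eq:model}. Conversely, the average of any bounded weak solution
solves \eqref{eq:filtered}, which proves uniqueness.

By the chain rule, $\pt y_\alpha=a\,\pz w_\alpha=aLy_\alpha$ almost everywhere
and $\pt W(w_\alpha)=aLW(w_\alpha)$ everywhere. Lemma~\ref{lem:comparison}
gives \eqref{eq:two}, where we take $P_ty_0$ as the representative of
$y_\alpha$.

The first limit in \eqref{eq:stability} follows from Gronwall's inequality for
\eqref{eq:filtered}. It implies $W_k'(w^k)\to a$ uniformly, and the second
limit follows from \eqref{eq:residual}. For the last assertion, use
$|\ol f|\le\kappa\alpha^{-1}\norm{f}_{L^1}$ and Lemma~\ref{lem:renewal}.
\end{proof}

From now on, $P_t$ always refers to the coefficient $a=W'(w_\alpha)$.

\section{Zero-filter limit for bounded data}\label{sec:bounded}

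Let $w\in C([0,T];\lloc(\R))$ be the entropy solution of \eqref{eq:local}. By
Kru\v{z}kov's theorem \cite{Kruzkov} it exists, and two entropy solutions
satisfy
\begin{equation}\label{eq:kruzkov}
  \int_{z_1}^{z_2}|w-\widetilde w|(z,t)\,dz
  \le\int_{z_1-At}^{z_2+At}|y_0-\widetilde y_0|\,dz.
\end{equation}

The following lemma holds for every filter. It extends
\cite[Theorem 5.5]{CKR} to bounded data and removes the moment condition.

\begin{lemma}\label{lem:filtered}
As $\alpha\to0$,
\begin{equation}\label{eq:wconv}
  w_\alpha\to w\quad\text{and}\quad\alpha\,\pz w_\alpha\to0
  \quad\text{in }C([0,T];\lloc(\R)),
\end{equation}
and for every $\varphi\in L^1(\R)$,
\begin{equation}\label{eq:weak}
  \sup_{t\le T}\Bigl|\int_\R\varphi\,(y_\alpha-w_\alpha)\,dz\Bigr|\to0.
\end{equation}
If $y_0\in BV(\R)$, then
$\norm{\pz w_\alpha(\cdot,t)}_{L^1(\R)}\le\abs{y_0}_{BV(\R)}$.
\end{lemma}

\begin{proof}
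Let $G$ be a bounded solution of $\pt G=L(bG)$, where $0\le b\le A$.
Multiplying by the sign of $G$ gives
\begin{equation}\label{eq:kato}
  \pt|G|\le L(b|G|).
\end{equation}
This applies to the difference of two solutions of the differential equation
in \eqref{eq:filtered}, with $b$ a difference quotient of $W$. It also applies
to $G=Ly_\alpha=\pz w_\alpha$, with $b=a$.

For $\varphi\in W^{1,1}(\R)$, the adjoint of $L$ satisfies
\begin{equation}\label{eq:adjoint}
  L^*\varphi=-\int_0^\infty\Phi(\zeta)\,\varphi'(\cdot-\alpha\zeta)\,d\zeta
  \longrightarrow-\varphi'\quad\text{in }L^1(\R).
\end{equation}
Take $\varphi=e^{-|z|}$, and write $\norm{f}_*=\int\varphi|f|\,dz$ and
$\eps_\alpha=\norm{L^*\varphi+\varphi'}_{L^1}$. Since $|\varphi'|\le\varphi$,
inequality \eqref{eq:kato} and Gronwall's inequality give
\begin{equation}\label{eq:weighted}
  \norm{G(\cdot,t)}_*\le e^{At}\bigl(\norm{G(\cdot,0)}_*
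  +\eps_\alpha\norm{G}_\infty\bigr).
\end{equation}
On bounded subsets of $L^\infty$, convergence in $\norm{\cdot}_*$ is the same
as convergence in $\lloc$. For $G=\alpha Ly_\alpha$ we have $|G|\le\kappa D$
and, by dominated convergence,
\begin{equation*}
  \norm{G(\cdot,0)}_*\le\int\norm{y_0(\cdot+\alpha\zeta)-y_0}_*\,d\mu(\zeta)\to0.
\end{equation*}
This proves the second limit in \eqref{eq:wconv}.

Suppose that $y_0\in BV$. Then $\norm{Ly_0}_{L^1}\le\abs{y_0}_{BV}$. As $L$ is
bounded on $L^1\cap L^\infty$, the function $G=Ly_\alpha$ remains integrable,
and integrating \eqref{eq:kato} gives the stated bound on $\pz w_\alpha$. It
follows that $\norm{\pt w_\alpha}_{L^1}\le A\abs{y_0}_{BV}$, so
$\{w_\alpha\}$ is precompact in $C([0,T];\lloc)$. For $k\in\R$, the choice
$G=w_\alpha-k$ in \eqref{eq:kato} gives
\begin{equation*}
  \pt|w_\alpha-k|\le L|W(w_\alpha)-W(k)|.
\end{equation*}
By \eqref{eq:adjoint}, every limit point as $\alpha\to0$ satisfies the
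Kru\v{z}kov inequalities. It has initial value $y_0$, and therefore equals $w$.

For general $y_0$, take $\widetilde y_0\in BV$ with values in $[m,M]$. By
\eqref{eq:weighted} and the case just treated,
\begin{equation*}
  \limsup_{\alpha\to0}\,\sup_{t\le T}\norm{w_\alpha-w}_*
  \le e^{AT}\norm{y_0-\widetilde y_0}_*+\sup_{t\le T}\norm{\widetilde w-w}_*.
\end{equation*}
Letting $\widetilde y_0\to y_0$ in $\lloc$ and using \eqref{eq:kruzkov}
completes the proof of \eqref{eq:wconv}. Finally, the integral in
\eqref{eq:weak} is bounded by
$M\int\Phi(\zeta)\norm{\varphi-\varphi(\cdot-\alpha\zeta)}_{L^1}d\zeta$, which
tends to zero.
\end{proof}

It remains to study $d_\alpha=y_\alpha-w_\alpha$. Consider the finite signed
measure $\nu=\Phi\,d\zeta+\kappa\delta_0-\mu$, which has total integral one,
and the operator
\begin{equation*}
  \mathcal Sf(z)=\int f(z+\alpha\zeta)\,d\nu(\zeta)=\ol f(z)-\alpha Lf(z).
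\end{equation*}
For the exponential filter, $\mathcal S$ is the identity. In general, by
\eqref{eq:symbol},
\begin{equation}\label{eq:multiplier}
  \widehat\nu(\xi)=(1-i\xi)\widehat\Phi(\xi),\qquad
  \bigl|\widehat{\mathcal Sf}(\xi)\bigr|=|\widehat\nu(\alpha\xi)|\,|\widehat f(\xi)|.
\end{equation}
The next lemma shows that $\mathcal S$ almost annihilates $d_\alpha$, whatever
the filter.

\begin{lemma}\label{lem:annihilate}
For every $\varphi\in C_c^1(\R)$, we have
$\sup_{t\le T}\norm{\mathcal S(\varphi\,d_\alpha(\cdot,t))}_{L^2(\R)}\to0$ as
$\alpha\to0$.
\end{lemma}

\begin{proof}
Since $\mathcal Sy_\alpha=w_\alpha-\alpha\pz w_\alpha$,
\begin{equation}\label{eq:Sd}
  \mathcal Sd_\alpha=-\alpha\pz w_\alpha
  -\int\bigl[w_\alpha(z+\alpha\zeta,t)-w_\alpha(z,t)\bigr]\,d\nu(\zeta).
\end{equation}
The set $\{w(\cdot,t):t\le T\}$ is compact in $\lloc$. Hence, by
\eqref{eq:wconv}, the integrand tends to zero in $C([0,T];\lloc)$ for each
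$\zeta$. By dominated convergence and \eqref{eq:wconv}, so does
$\mathcal Sd_\alpha$. As $\mathcal Sd_\alpha$ is uniformly bounded,
$\varphi\,\mathcal Sd_\alpha\to0$ in $L^2$, uniformly in $t$. Finally,
\begin{equation*}
  \norm{\mathcal S(\varphi d_\alpha)-\varphi\,\mathcal Sd_\alpha}_{L^2}
  \le D\int\norm{\varphi(\cdot+\alpha\zeta)-\varphi}_{L^2}\,d|\nu|(\zeta)\to0.
  \qedhere
\end{equation*}
\end{proof}

Condition \eqref{eq:cramer} makes $\mathcal S$ invertible on $L^2$, which
gives the first convergence theorem.

\begin{theorem}\label{thm:bounded}
Suppose that $\Phi$ satisfies \eqref{eq:cramer}. Then, for all initial data
$m\le y_0\le M$, we have $y_\alpha\to w$ in $C([0,T];\lloc(\R))$ as
$\alpha\to0$.
\end{theorem}

\begin{proof}
By \eqref{eq:cramer}, Lemma~\ref{lem:filters}(ii), and \eqref{eq:multiplier},
the number $\gamma=\inf_\R|\widehat\nu|$ is positive. Plancherel's theorem
gives $\norm{\varphi d_\alpha}_{L^2}\le
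\gamma^{-1}\norm{\mathcal S(\varphi d_\alpha)}_{L^2}$. Now apply
Lemmas~\ref{lem:filtered} and~\ref{lem:annihilate}.
\end{proof}

The same argument extends the error estimate of \cite[Corollary 5.7]{CKR}
beyond the exponential filter.

\begin{corollary}\label{cor:rate}
Suppose that $y_0\in BV(\R)$, that $m_1=\int\zeta\Phi\,d\zeta<\infty$, and that
$\Phi'<0$ on a set of positive measure. Then, with $C$ depending only on
$\Phi$,
\begin{equation*}
  \norm{y_\alpha(\cdot,t)-w_\alpha(\cdot,t)}_{L^1(\R)}\le C\alpha\abs{y_0}_{BV(\R)}.
\end{equation*}
If also $y_0-c\in L^1(\R)$ for some constant $c$, then
$\sup_{t\le T}\norm{y_\alpha-w}_{L^1(\R)}=O(\sqrt\alpha)$.
\end{corollary}

\begin{proof}
By \eqref{eq:Sd},
$\norm{\mathcal Sd_\alpha}_{L^1}\le(2+m_1)\alpha\abs{y_0}_{BV}$. It suffices to
show that $\nu$ has a convolution inverse among the finite measures. Since
$\norm{\mu_s}<\kappa$, a Neumann series inverts $\kappa\delta_0-\mu_s$. Hence
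$\nu=(\kappa\delta_0-\mu_s)*(\delta_0+g)$ with $g\in L^1(\R)$, and
$1+\widehat g$ has no real zero because $\widehat\nu$ has none. By Wiener's
lemma \cite{WP}, such a measure $\delta_0+g$ is invertible. The last assertion
follows from the bound $\sup_{t\le T}\norm{w_\alpha-w}_{L^1}=O(\sqrt\alpha)$
of \cite[Theorem 5.6]{CKR}.
\end{proof}

\section{Zero-filter limit for data of bounded variation}\label{sec:BV}

If only \eqref{eq:wiener} holds, Lemma~\ref{lem:annihilate} controls
frequencies of size $O(1/\alpha)$, but not higher ones. The next estimate
excludes these. It is valid for every filter.

\begin{lemma}\label{lem:microBV}
Suppose that $W$ satisfies \eqref{eq:onesided} and $y_0\in BV(\R)$. Then, for
every bounded open interval $I$ and all $\alpha>0$, $t\ge0$,
\begin{equation*}
  \abs{y_\alpha(\cdot,t)}_{BV(I)}\le D+\frac{K\kappa D^2}{2}\,\frac{|I|}\alpha
  +2C_\Phi\Bigl(1+\frac{|I|}\alpha\Bigr)\abs{y_0}_{BV(\R)}.
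\end{equation*}
\end{lemma}

\begin{proof}
The reflection \eqref{eq:reflection} exchanges the alternatives in
\eqref{eq:onesided}, so we may assume that $\beta(s)=e^{-Ks}W'(s)$ is
non-increasing. Extend $\beta$ by constants outside $[m,M]$, mollify it to
obtain $\beta_k$, and define $W_k$ by $W_k'=e^{Ks}\beta_k$ and $W_k(m)=W(m)$.
Then $W_k'\ge0$, $W_k''\le KW_k'$, and $W_k\to W$ in $C^1([m,M])$. Mollify
$y_0$ as well. By Proposition~\ref{prop:representation} and the lower
semicontinuity of the variation, we may thus assume that $W$ is smooth with
$W''\le KW'$, and that $y_0$ is smooth with a bounded derivative.

In this case $y_\alpha=P_ty_0$ is continuous, so
$\pz a=W''(w_\alpha)Ly_\alpha$ is bounded and continuous. The Picard iterates
for \eqref{eq:linear} then converge together with their $z$-derivatives, and
$q=\pz y_\alpha$ is a bounded solution of
\begin{equation*}
  (\pt-aL)q=W''(w_\alpha)(Ly_\alpha)^2\le Ka\,(Ly_\alpha)^2.
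\end{equation*}
By \eqref{eq:energy},
\begin{equation*}
  (\pt-aL)\Bigl(q-\frac{K\kappa}\alpha E(y_\alpha)\Bigr)\le0.
\end{equation*}
At $t=0$ the function in parentheses is at most $|y_0'|$. By
Lemma~\ref{lem:comparison},
\begin{equation*}
  q(\cdot,t)\le\frac{K\kappa D^2}{4\alpha}+P_t|y_0'|.
\end{equation*}
Since $\int_I|q|=2\int_Iq^+-\int_Iq\le2\int_Iq^++D$, the claim follows from
Lemma~\ref{lem:renewal}.
\end{proof}

We can now prove the main result of this section. It applies in particular to
every continuous filter.

\begin{theorem}\label{thm:BV}
Suppose that $\Phi$ is not a lattice filter, that $W$ satisfies
\eqref{eq:onesided}, and that $y_0\in BV(\R)$. Then $y_\alpha\to w$ in
$C([0,T];\lloc(\R))$ as $\alpha\to0$.
\end{theorem}

\begin{proof}
Fix $\varphi\in C_c^1(\R)$ and let $f=\varphi\,d_\alpha(\cdot,t)$. By
Lemmas~\ref{lem:filtered} and~\ref{lem:microBV},
$\alpha\norm{f}_\infty\abs{f}_{BV}\le C$, uniformly for $\alpha\le1$ and
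$t\le T$. For $s>0$,
\begin{equation*}
  \frac1{2\pi}\int|e^{is\xi}-1|^2|\widehat f|^2\,d\xi
  =\norm{f(\cdot+s)-f}_{L^2}^2\le2s\norm{f}_\infty\abs{f}_{BV}
  \le\frac{2Cs}\alpha.
\end{equation*}
Given $N>0$, average over $s\in(0,2\alpha/N)$. The average of
$|e^{is\xi}-1|^2$ is $2-2\sigma^{-1}\sin\sigma$ with $\sigma=2\alpha\xi/N$,
and this is at least $1$ when $|\xi|\ge N/\alpha$. Therefore
\begin{equation*}
  \frac1{2\pi}\int_{|\xi|\ge N/\alpha}|\widehat f|^2\,d\xi\le\frac{2C}N.
\end{equation*}
By Lemma~\ref{lem:filters}(i), $\gamma_N=\min_{|\xi|\le N}|\widehat\nu(\xi)|$
is positive. Using \eqref{eq:multiplier} for $|\xi|<N/\alpha$, we find
\begin{equation*}
  \norm{f}_{L^2}^2\le\gamma_N^{-2}\norm{\mathcal Sf}_{L^2}^2+\frac{2C}N.
\end{equation*}
Take the supremum over $t$, let $\alpha\to0$ using Lemma~\ref{lem:annihilate},
and then let $N\to\infty$. Together with \eqref{eq:wconv}, this proves the
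theorem.
\end{proof}

For concave fluxes, even lattice filters give strong convergence if the
initial spacing never jumps upward.

\begin{proposition}\label{prop:nojump}
Suppose that $W$ is concave and strictly increasing, and that
$y_0\in BV(\R)$ satisfies $y_0(z+)\le y_0(z-)$ for all $z$. Then, for every
filter, $y_\alpha\to w$ in $C([0,T];\lloc(\R))$.
\end{proposition}

\begin{proof}
Take $y_0$ right-continuous. The positive part of the measure $\pz y_0$ is
finite and has no atoms. Hence
$\omega(s)=\sup_z(y_0(z+s)-y_0(z))^+$ tends to zero as $s\downarrow0$, and
\begin{equation*}
  \ol{y_0}\le y_0+\eps_\alpha,\qquad
  \eps_\alpha=\int_0^\infty\Phi(\zeta)\,\omega(\alpha\zeta)\,d\zeta\to0.
\end{equation*}
By concavity, $\pt W(y_\alpha)=aW'(y_\alpha)Ly_\alpha\ge aLW(y_\alpha)$. Since
$W(w_\alpha)$ solves \eqref{eq:linear}, Lemma~\ref{lem:comparison} gives
$W(w_\alpha)\le W(y_\alpha)+A\eps_\alpha$. As $W^{-1}$ is uniformly
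continuous, the negative part $d_\alpha^-$ tends to zero uniformly. Now write
$|d_\alpha|=d_\alpha+2d_\alpha^-$ and use \eqref{eq:weak} and
\eqref{eq:wconv}.
\end{proof}

\section{Persistence of oscillations}\label{sec:osc}

In this section we prove that the conditions on the filter are necessary. Let
$y_L\ne y_R$ belong to $[m,M]$, let $\Lambda$ be the affine function that
agrees with $W$ at these two points, and set $\Psi=W-\Lambda$. Then
$0\le\Lambda'\le A$ and $|\Psi'|\le A$. We call the jump $(y_L,y_R)$
\emph{inadmissible} if it violates Ole\u{\i}nik's chord condition, that is, if
\begin{equation*}
  (y_R-y_L)\,\Psi(s)>0\quad\text{for some $s$ between $y_L$ and $y_R$}.
\end{equation*}
If $W$ is not affine, there is an inadmissible jump with $y_L,y_R\in(m,M)$:
take two points between which $W$ is not affine, in the appropriate order. If
$W$ is strictly concave, the inadmissible jumps are those with $y_L<y_R$.

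Fix an inadmissible jump. Let $r$ be the entropy solution of \eqref{eq:local}
with data
\begin{equation*}
  r_0=y_L\chi_{(-\infty,0)}+y_R\chi_{[0,\infty)},
\end{equation*}
and put $I_t=(-At,0)$. The first lemma says that the entropy solution leaves
the chord.

\begin{lemma}\label{lem:fan}
There is $c_0>0$, depending only on $W$, $y_L$, and $y_R$, with the following
property. If $t>0$ and $|y_0-r_0|\le\eps$ on $(-2At,At)$, then
\begin{equation*}
  \Bigl|\fint_{I_t}\Psi(w(z,t))\,dz\Bigr|\ge c_0-3A\eps.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{eq:reflection} we may assume $y_L<y_R$. The solution formula for the
Riemann problem \cite{Osher} says that $r(z,t)$ maximises $sz+tW(s)$, or
equivalently $\Psi(s)+(z/t+\Lambda')s$, over $s\in[y_L,y_R]$. Comparing with
the endpoints gives $\Psi(r)\ge0$. Comparing with a maximum point of $\Psi$
gives
\begin{equation*}
  \Psi(r(z,t))\ge\max_{[y_L,y_R]}\Psi-D\,|z/t+\Lambda'|.
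\end{equation*}
The maximum is positive and $-\Lambda'\in[-A,0]$. Thus
$c_0=\fint_{I_t}\Psi(r)\,dz$ is positive, and it does not depend on $t$.
Finally, $\fint_{I_t}|w-r|\,dz\le3\eps$ by \eqref{eq:kruzkov}.
\end{proof}

The nonlocal solution can leave the chord only through a layer of width
$O(\alpha)$ at the initial jump. Indeed, given $\eta>0$, choose $R>0$ with
\begin{equation}\label{eq:R}
  D\int_R^\infty\Phi\,d\zeta\le\eta,
\end{equation}
and set $B_\alpha(\cdot,t)=P_t\chi_{[-R\alpha,0)}$. Then
$|\ol{r_0}-r_0|\le\eta+D\chi_{[-R\alpha,0)}$. Since $\Lambda(r_0)=W(r_0)$,
formula \eqref{eq:two} gives
$W(w_\alpha)-\Lambda(P_tr_0)=P_t[W(\ol{y_0})-W(r_0)]$. Consequently, at every
point,
\begin{equation}\label{eq:chord}
  \bigl|W(w_\alpha)-\Lambda(P_tr_0)\bigr|
  \le A\Bigl(P_t\ol{|y_0-r_0|}+\eta+DB_\alpha\Bigr).
\end{equation}
Here $P_t$ is still the operator associated with the data $y_0$.

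\subsection{Bounded data}

Lemma~\ref{lem:fan} and \eqref{eq:chord} force $B_\alpha$ to be of order one
on average over $I_t$. We use this to spread an oscillation of small support
over a set of fixed size.

\begin{theorem}\label{thm:counter-bounded}
Suppose that $W$ is not affine and that \eqref{eq:cramer} fails. Let
$\Omega=\{(z,t):0<t<T,\ z\in I_t\}$. Then there are data $m\le y_0\le M$ such
that
\begin{equation*}
  \limsup_{\alpha\to0}\norm{y_\alpha-w}_{L^1(\Omega)}>0.
\end{equation*}
\end{theorem}

\begin{proof}
Take an inadmissible jump with $y_L,y_R\in(m,M)$. Fix
$0<\eps\le c_0/(12A)$ so small that $m\le r_0\pm\eps\le M$, and choose $R$ by
\eqref{eq:R} with $\eta=\eps$. The set
\begin{equation*}
  X=\bigl\{y_0:\ |y_0-r_0|\le\eps\chi_{[-1,1]}\bigr\}
\end{equation*}
is a complete metric space for the $L^1$ distance. Put $c_1=c_0|\Omega|/(4AD)$
and
\begin{equation*}
  X_n=\bigl\{y_0\in X:\ \norm{y_\alpha-w_\alpha}_{L^1(\Omega)}>\eps c_1/2
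  \text{ for some }\alpha<1/n\bigr\}.
\end{equation*}
Each $X_n$ is open by Proposition~\ref{prop:representation}. We show that it
is dense. Baire's theorem then provides $y_0\in\bigcap_nX_n$, and the result
follows from \eqref{eq:wconv}.

It suffices to approximate those $y_0\in X$ that equal $r_0$ near the origin,
since they are dense in $X$. Fix such a $y_0$. We have
$|y_\alpha-P_tr_0|\le\eps$, so \eqref{eq:chord} gives
\begin{equation*}
  |W(w_\alpha)-\Lambda(y_\alpha)|\le3A\eps+ADB_\alpha.
\end{equation*}
By Lemma~\ref{lem:filtered}, the mean of $W(w_\alpha)-\Lambda(y_\alpha)$ over
$I_t$ tends to that of $\Psi(w)$. Lemma~\ref{lem:fan} therefore yields
\begin{equation*}
  AD\liminf_{\alpha\to0}\fint_{I_t}B_\alpha\,dz\ge c_0-6A\eps\ge c_0/2.
\end{equation*}
By Fatou's lemma, $\iint_\Omega B_\alpha>c_1$ for all small $\alpha$. Fix such
an $\alpha<1/n$, small enough that $R\alpha\le1$ and $y_0=r_0$ on
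$[-R\alpha,0)$.

With $\xi_k$ from \eqref{eq:resonance}, define
\begin{equation*}
  g_k(z)=\cos(\xi_kz/\alpha),\qquad y_0^k=y_0+\eps\,g_k\,\chi_{[-R\alpha,0)}.
\end{equation*}
Then $y_0^k\in X$ and $\|y_0^k-y_0\|_{L^1}\le\eps R\alpha$. By
\eqref{eq:average}, $|\ol{y_0^k}-\ol{y_0}|\le2\eps\kappa/\xi_k$, so the
corresponding solutions $(y^k,w^k)$ satisfy \eqref{eq:stability}. Moreover,
since $0\le B_\alpha\le1$,
\begin{align*}
  |(\pt-aL)(g_kB_\alpha)|
  &=\frac a\alpha\Bigl|\int\bigl[g_k(z+\alpha\zeta)-g_k(z)\bigr]
  B_\alpha(z+\alpha\zeta,t)\,d\mu(\zeta)\Bigr|\\
  &\le\frac A\alpha\int|e^{i\xi_k\zeta}-1|\,d\mu(\zeta)\to0.
\end{align*}
From \eqref{eq:residual} and \eqref{eq:stability} we conclude that
\begin{equation*}
  y^k-w^k=y_\alpha-w_\alpha+\eps\,g_kB_\alpha+o(1)
\end{equation*}
uniformly as $k\to\infty$. Multiply by $g_k$ and integrate. By the
Riemann--Lebesgue lemma,
\begin{equation*}
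  \liminf_{k\to\infty}\|y^k-w^k\|_{L^1(\Omega)}
  \ge\frac\eps2\iint_\Omega B_\alpha>\frac{\eps c_1}2.
\end{equation*}
Thus $y_0^k\in X_n$ for large $k$. Since $\alpha$ can be taken arbitrarily
small, $y_0$ lies in the closure of $X_n$.
\end{proof}

\subsection{Lattice filters}

For a lattice filter the jump alone creates oscillations. In this subsection
we assume that $W\in C^2$ and $W'\ge a_0>0$. Let $h$ be the largest number such
that $\mu$ is concentrated on $h\N$, and put $\Dz=\alpha h$. We call the
intervals $[k\Dz,(k+1)\Dz)$ cells, and define
\begin{equation*}
  v_\alpha(\cdot,t)=P_tr_0,\qquad J_\alpha(\cdot,t)=P_t\chi_{\{0\}}.
\end{equation*}
The next lemma shows that $v_\alpha$ is regular inside the cells and that its
jumps control $B_\alpha$.

\begin{lemma}\label{lem:lattice}
\textup{(i)} On each cell, $v_\alpha(\cdot,t)$ is Lipschitz with constant
$K\kappa D^2/(4\alpha)$, where $K=\max|W''|/W'$. For $z\in\Dz\,\Z$,
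\begin{equation*}
  v_\alpha(z,t)-v_\alpha(z-,t)=(y_R-y_L)J_\alpha(z,t).
\end{equation*}

\textup{(ii)} Given $R,\eta>0$, there are $\tau,C>0$, independent of $\alpha$
and $y_0$, such that
\begin{equation*}
  B_\alpha(z,t)\le\eta+CJ_\alpha(z,t)\qquad
  \text{for }z\in\Dz\,\Z,\ t\ge\alpha\tau.
\end{equation*}
\end{lemma}

\begin{proof}
(i) Consider the Banach space of bounded functions that are Lipschitz on each
cell, with a common constant. It contains $r_0$. Both $L$ and multiplication by
the Lipschitz function $a(\cdot,t)$ are bounded on it, uniformly for $t\le T$.
Picard iteration shows that $v_\alpha(\cdot,t)$ stays bounded in this space.
Since $a$ is continuous, the left limits of $v_\alpha$ solve \eqref{eq:linear}
on $\Dz\,\Z$. So do the jumps, whose initial value is
$(y_R-y_L)\chi_{\{0\}}$. Lemma~\ref{lem:comparison} gives the jump formula.

The derivative $q$ of $v_\alpha$ inside the cells is bounded, vanishes at
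$t=0$, and satisfies almost everywhere
\begin{equation*}
  (\pt-aL)q=W''(w_\alpha)\,Ly_\alpha\,Lv_\alpha.
\end{equation*}
By \eqref{eq:energy}, the modulus of the right-hand side is at most
\begin{equation*}
  \frac{Ka}2\bigl[(Ly_\alpha)^2+(Lv_\alpha)^2\bigr]
  \le\frac{K\kappa}{2\alpha}(\pt-aL)\bigl[E(y_\alpha)+E(v_\alpha)\bigr].
\end{equation*}
Lemma~\ref{lem:comparison} gives
$|q|\le\frac{K\kappa}{2\alpha}[E(y_\alpha)+E(v_\alpha)]\le K\kappa D^2/(4\alpha)$.

(ii) By Lemma~\ref{lem:comparison} on $\Dz\,\Z$, it suffices to prove the
inequality at $t=\alpha\tau$. As $h$ is maximal, the integers $k$ with
$\mu(\{kh\})>0$ have greatest common divisor one. Hence there is $k_0\ge1$ such
that for each integer $k\ge k_0$ we have $\mu^{*j}(\{kh\})>0$ for some $j$. We
distinguish three regions.

Let $\lambda=\int(1-e^{-\zeta/h})\,d\mu>0$. The function
$\exp(-z/\Dz-a_0\lambda t/\alpha)$ is a bounded supersolution of
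\eqref{eq:linear} on $[-k_0\Dz,\infty)$, and it dominates $B_\alpha$ at $t=0$.
Choose $\tau>0$ with $\exp(k_0-a_0\lambda\tau)\le\eta$. Then
$B_\alpha(z,\alpha\tau)\le\eta$ for $z\ge-k_0\Dz$.

Next choose an integer $k_1>k_0$ with $k_1h\ge R+A\tau/\eta$. Let $F$ equal $0$
on $(-\infty,-k_1\Dz]$, equal $1$ on $[-R\alpha,\infty)$, and be affine in
between. By \eqref{eq:speed},
$B_\alpha(z,\alpha\tau)\le P_{\alpha\tau}F(z)\le\eta$ for $z\le-k_1\Dz$.

Finally, $\widetilde J=e^{A\kappa t/\alpha}J_\alpha$ is nonnegative and
satisfies
$\pt\widetilde J\ge a_0\alpha^{-1}\int\widetilde J(z+\alpha\zeta,t)\,d\mu$.
Iterating the integrated inequality gives, for every $j$,
\begin{equation*}
  J_\alpha(-k\Dz,\alpha\tau)\ge e^{-A\kappa\tau}\,\frac{(a_0\tau)^j}{j!}\,
  \mu^{*j}(\{kh\}).
\end{equation*}
For the finitely many $k$ with $k_0\le k\le k_1$, the left-hand side is
therefore at least a positive constant $1/C$ that does not depend on $\alpha$
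or $y_0$. Since $B_\alpha\le1$, the proof is complete.
\end{proof}

We deduce that no subsequence of $y_\alpha$ converges strongly near an
inadmissible jump.

\begin{theorem}\label{thm:counter-lattice}
Suppose that $\Phi$ is a lattice filter, $W\in C^2$, and $W'>0$. Suppose that
$y_0$ has one-sided limits at $z_0$ and that the jump
$(y_0(z_0-),y_0(z_0+))$ is inadmissible. Then there are $c,t_0>0$ such that
\begin{equation*}
  \liminf_{\alpha\to0}\fint_{z_0-At}^{z_0}|y_\alpha(z,t)-w(z,t)|\,dz\ge c
  \qquad\text{for all }0<t\le t_0.
\end{equation*}
\end{theorem}

\begin{proof}
We may assume that $z_0=0$ and $y_0(0)=y_R$, where $(y_L,y_R)$ denotes the
jump. Fix $\eta$ by $A(1+D)\eta=c_0/4$, then $R$ by \eqref{eq:R}, and then
$\tau$ and $C$ by Lemma~\ref{lem:lattice}(ii). Let $\eps>0$ and
$0<\theta\le1/2$ be parameters to be chosen last. The constants $C_1$ and
$C_2$ below do not depend on $\eps$, $\theta$, $t$, or $\alpha$.

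Choose $\rho>0$ such that $|y_0-r_0|\le\eps$ on $(-\rho,\rho)$. Then
\begin{equation*}
  |y_0-r_0|\le F,\qquad F(z)=\eps+D\min\{1,|z|/\rho\}.
\end{equation*}
Define $t_0$ by $2At_0=\rho\min\{1,\eps/D\}$, and fix $t\in(0,t_0]$. By
\eqref{eq:speed}, $P_tF\le2\eps$ on $I_t$. Take $\alpha$ so small that
$\alpha\tau\le t$ and $\ol F\le F+\eps$. Then, at time $t$,
\begin{equation}\label{eq:localised}
  |y_\alpha-v_\alpha|\le2\eps\quad\text{and}\quad
  P_t\ol{|y_0-r_0|}\le3\eps\quad\text{on }I_t.
\end{equation}

Set $f=v_\alpha(\cdot,t)-w_\alpha(\cdot,t)$. As $w_\alpha$ is continuous,
Lemma~\ref{lem:lattice}(i) gives $|y_R-y_L|J_\alpha(z,t)=|f(z)-f(z-)|$ at
lattice points. Also
$|\Psi(w_\alpha)|\le|W(w_\alpha)-\Lambda(v_\alpha)|+A|f|$. Combining these
facts with \eqref{eq:chord}, \eqref{eq:localised}, and
Lemma~\ref{lem:lattice}(ii), we find for $z\in I_t\cap\Dz\,\Z$ that
\begin{equation}\label{eq:nodes}
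  |\Psi(w_\alpha(z,t))|\le3A\eps+\frac{c_0}4+C_1\bigl(|f(z)|+|f(z-)|\bigr).
\end{equation}
By Lemma~\ref{lem:lattice}(i) and the bound $|\pz w_\alpha|\le\kappa D/\alpha$,
the function $f$ is Lipschitz on each cell with constant $C_2/\Dz$. Hence
\begin{equation*}
  |f(z)|+|f(z-)|\le C_2\theta+\frac1{\theta\Dz}
  \int_{z-\theta\Dz}^{z+\theta\Dz}|f(s)|\,ds.
\end{equation*}

Insert this into \eqref{eq:nodes}, multiply by $\Dz$, and sum over the lattice
points $z$ with $(z-\Dz/2,z+\Dz/2)\subset I_t$. The sum on the left differs
from $\int_{I_t}|\Psi(w_\alpha)|\,dz$ by at most
$A\Dz\int_{I_t}|\pz w_\alpha|\,dz+O(\Dz)$. By \eqref{eq:wconv} it converges to
$\int_{I_t}|\Psi(w)|\,dz$. Dividing by $|I_t|$ and using Lemma~\ref{lem:fan},
\eqref{eq:localised}, and \eqref{eq:wconv}, we obtain
\begin{equation*}
  c_0-3A\eps\le3A\eps+\frac{c_0}4+C_1C_2\theta+\frac{C_1}\theta
  \Bigl(2\eps+\liminf_{\alpha\to0}\fint_{I_t}|y_\alpha-w|\,dz\Bigr).
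\end{equation*}
Choose $\theta$ with $C_1C_2\theta\le c_0/4$, and then $\eps$ with
$6A\eps+2C_1\eps/\theta\le c_0/4$. The theorem follows with
$c=\theta c_0/(4C_1)$.
\end{proof}

\section{Classification of filters and examples}\label{sec:examples}

We now collect the results. We say that $y_\alpha$ \emph{converges strongly}
if $y_\alpha\to w$ in $C([0,T];\lloc(\R))$ as $\alpha\to0$.

\begin{theorem}\label{thm:main}
Let $\Phi$ be a bounded non-increasing probability density on $[0,\infty)$,
and let $W\in C^1([m,M])$ be non-decreasing and not affine. Consider data with
values in $[m,M]$.

\textup{(i)} The spacing $y_\alpha$ converges strongly for all measurable data
if and only if $\liminf_{|\xi|\to\infty}|\xi\widehat\Phi(\xi)|>0$.

\textup{(ii)} Suppose also that $W\in C^2$ and $W'>0$. Then $y_\alpha$
converges strongly for all $y_0\in BV(\R)$ if and only if $\widehat\Phi$ has no
real zero.

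\textup{(iii)} Suppose, in addition to the hypotheses of \textup{(ii)}, that
$W$ is strictly concave, and fix $y_0\in BV(\R)$. Then strong convergence fails
if and only if $\Phi$ is a lattice filter and $y_0$ has an upward jump.

The same equivalences hold for convergence in $\lloc(\R\times[0,T])$.
\end{theorem}

\begin{proof}
Part (i) follows from Theorems~\ref{thm:bounded} and~\ref{thm:counter-bounded}.
In (ii), condition \eqref{eq:onesided} holds with $K=\max|W''|/W'$, and we use
Lemma~\ref{lem:filters}(i), Theorem~\ref{thm:BV}, and
Theorem~\ref{thm:counter-lattice} with $y_0=r_0$. Part (iii) follows from
Theorems~\ref{thm:BV} and~\ref{thm:counter-lattice} and
Proposition~\ref{prop:nojump}. For the last assertion, apply Fatou's lemma in
$t$ to the conclusion of Theorem~\ref{thm:counter-lattice}.
\end{proof}

In the examples we take $V(u)=1-u$, as in the computations of \cite{CKR}. Then
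$W(y)=1-1/y$, and all parts of the theorem apply.

\subsection{Filters that converge for all bounded data}

The Lipschitz filters tested in \cite[Section 6.3]{CKR} are
\begin{equation*}
  \frac4\pi\,\frac1{(1+\zeta^2)^2},\qquad 2(1-\zeta)^+,\qquad
  \frac2\pi\,\frac1{1+\zeta^2}.
\end{equation*}
By Lemma~\ref{lem:filters}(iii), each gives strong convergence for all bounded
data, although the third has no first moment. The first two are also covered
by Corollary~\ref{cor:rate}. Both conclusions hold as well for the
discontinuous filter $e^{-\zeta}\chi_{[0,1)}/(1-e^{-1})$.

\subsection{Filters that converge for $BV$ data but not for all bounded data}

Let $\mu$ be a multiple of the law of $1+\sum_{j\ge2}b_j/j!$, where the $b_j$
are independent and uniform on $\{0,1\}$, normalised by $\int\zeta\,d\mu=1$.
Since $\sum_{j>k}1/j!<1/(k\cdot k!)$, different sequences $(b_j)$ have
different sums. Thus $\mu$ has no atoms and $\Phi$ is continuous. For
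$\xi_k=2\pi k!$, the same inequality gives $|e^{i\xi_k\zeta}-1|\le2\pi/k$ on
the support of $\mu$, so \eqref{eq:cramer} fails. This continuous filter gives
strong convergence for all $BV$ data, but not for all bounded data.

The step filter $(\chi_{[0,1)}+\chi_{[0,\sqrt2)})/(1+\sqrt2)$ behaves in the
same way. It is not a lattice filter, and it satisfies \eqref{eq:resonance} by
Dirichlet's approximation theorem.

\subsection{The box filter}

Let $\Phi=\chi_{[0,1)}$. The initial spacing used in \cite[Section 6]{CKR}
jumps upward from $1$ to $20$, so Theorem~\ref{thm:counter-lattice} proves that
$y_\alpha$ does not converge strongly, as the computations there suggested.

For the Riemann data with these two states the oscillations can be seen
directly. Here $\mu=\delta_1$ and $\Lambda(y)=(y-1)/20$. For $0\le\theta<1$ we
have $|W(\ol{r_0})-\Lambda(r_0)|\le19\theta$ on $\alpha(\theta+\Z)$. By
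\eqref{eq:two} and Lemma~\ref{lem:comparison},
\begin{equation*}
  \Bigl|y_\alpha(z,t)-\Bigl(21-\frac{20}{w_\alpha(z,t)}\Bigr)\Bigr|\le380\,\theta
  \qquad\text{for }z\in\alpha(\theta+\Z),\ t\ge0.
\end{equation*}
For instance, where $w_\alpha$ is close to $2$, the spacing $y_\alpha$ is close
to $11$ on a fixed fraction of every cell, however small $\alpha$ is.

\end{document}
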